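\documentclass[11pt, letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\wst}{w_{s\setminus t}}
\def\epsilon{\varepsilon}

\title{Bargaining on Tree Trading Networks:\\ A Short Proof from the Seller's Side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the bargaining game of Ghosh, Kale, Lang and Moseley, in which a seller reaches buyers through a tree of intermediaries and the revenue share on every edge is set by egalitarian bargaining. Their main result is that the bargaining equations have exactly one fixed point, and that it is efficient, in the core, strictly monotone, and computable to any accuracy in polynomial time. We give a short, self-contained proof of the entire result. Once the seller's payoff is guessed, a monotone recursion determines all other payoffs, and exactly one guess makes them add up to the highest buyer value. The proof uses the intermediate value theorem, and needs no Brouwer argument and no analysis of a feasible region. It also gives an algorithm whose number of steps is independent of the gap between the two highest values.
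\end{abstract}

\section{Introduction}

In an ad exchange, an impression may pass through several intermediaries on its way from a publisher to an advertiser, and each of them takes a cut. Ghosh, Kale, Lang and Moseley~\cite{GKLM13} model this market as a rooted tree, with the seller at the root and the buyers at the leaves. Every node offers its parent a fraction of the value that reaches it, and the fraction is negotiated so that parent and child gain equally from their link. What they gain depends on the fractions negotiated elsewhere. The result is a system of nonlinear equations, one per edge, whose solutions are called {\em fixed points}.

The main theorem of~\cite{GKLM13} says that there is exactly one fixed point, and that it is a well-behaved solution concept. Its proof uses separate arguments for uniqueness, existence, monotonicity and computability. In this paper we show that all four come from a single recursion, which appears when the equations are written in terms of {\em payoffs} and read from the {\em seller's} end.

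\paragraph{Overview of Results.} We prove the following results of~\cite{GKLM13}, under the same hypotheses and without using any lemma from that paper.
\begin{enumerate}
\itemsep-2pt
\item {\em Existence and uniqueness:} Every instance has exactly one fixed point (Corollary~\ref{cor:tree}).
\item {\em Efficiency:} The item goes to a buyer of highest value (Corollary~\ref{cor:tree}).
\item {\em Core:} No coalition can earn more by trading on its own (Theorem~\ref{thm:core}).
\item {\em Strict monotonicity:} A winning node earns strictly more when its bargaining power grows (Theorem~\ref{thm:mono}).
\item {\em Computability:} The fixed point can be found to accuracy $\epsilon$ in polynomial time (Theorem~\ref{thm:compute}).
\end{enumerate}
The last result comes out stronger than the original. On a winning path of length $n$, our binary search takes $O(\log(n/\epsilon))$ steps. The analysis in~\cite{GKLM13} gives $O(n^2\log(1/\gamma)+\log(1/\epsilon))$ steps, where $\gamma$ is at most the relative gap between the two highest bids on that path.

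\paragraph{Techniques.} As in~\cite{GKLM13}, we first reduce the tree to a path. Five lemmas are used for this there. Here it follows from one observation: a node outbids its siblings exactly when its subtree holds a better buyer than theirs do.

The main difference lies in the treatment of the path. The original proof guesses the share offered by the buyer and solves for the shares above it. A bad guess gives shares outside $[0,1]$ or a vanishing denominator. That proof therefore determines the feasible guesses by an induction on derivatives, compares two curves to get uniqueness, and obtains existence separately from Brouwer's theorem. Its algorithm needs further estimates to keep the denominators away from zero.

We guess the seller's payoff instead. The equation on an edge then says
\[
\text{child's payoff}\ =\ \text{parent's payoff}\times\left(1-\frac{\text{parent's best other offer}}{\text{total payoff of the parent and its ancestors}}\right).
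\]
If a negative factor is replaced by zero, every positive guess is allowed and every payoff is a nondecreasing function of the guess. The one remaining condition is that the payoffs add up to the buyer's value, and this has exactly one solution.

\paragraph{Related work.} The closest work is~\cite{GKLM13}, which contains the only earlier proof that we know of. Besides the model and the theorems, we owe to it the reduction to a path, including the observations that values stay positive and that a share of $1$ propagates down the tree. The idea of binary search on one parameter is also from there, and our proof of the core property is essentially theirs. Guessing a value at one end of a recursion to meet a condition at the other is the classical shooting method for boundary value problems; see~\cite{Keller68}. Our contribution is the choice of variables and direction that makes the recursion monotone and defined for every guess.

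The egalitarian solution is due to Kalai~\cite{Kalai77}. Bargaining on networks whose edges carry fixed values was studied by Kleinberg and Tardos~\cite{KT08} and by Chakraborty and Kearns~\cite{CK08}, and monotonicity in network bargaining by Azar et al.~\cite{ADJR10}. Manea~\cite{Manea18} studies resale through intermediaries as a noncooperative game. These models differ from the present one, and we use no results about them.

\section{Model}
\label{sec:model}

An instance consists of a finite tree $T$, rooted at the seller $r$, and a value $v_l>0$ for each leaf $l$.\footnote{Buyers of value zero are pruned in~\cite{GKLM13} as well. The share on such a buyer's edge would be arbitrary.} Let $v^*=\max_l v_l$. We write an edge as $(t,s)$, with $t$ the child, and denote the set of children of $s$ by $C_s$. A maximum over the empty set is $0$, and $a^+=\max(a,0)$.

Each edge carries a {\em share} $x_{ts}\in[0,1]$. The value reaching a node is defined by
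\[
w_l=v_l \quad\text{for a leaf } l,\qquad w_s=\max_{t\in C_s}x_{ts}w_t\quad\text{for any other node } s.
\]
We call $x_{ts}w_t$ the {\em offer} of $t$. The {\em winning path} starts at $r$ and follows highest offers down to a leaf, the {\em winning buyer}, with ties broken arbitrarily. Write $s'$ for the parent of $s$, and give the root a fictitious parent with $x_{rr'}=0$. The {\em payoff} of $s$ is $(1-x_{ss'})w_s$ if $s$ is on the winning path, and $0$ otherwise.

\section{Bargaining on Trees}
\label{sec:bargaining}

Consider an edge $(t,s)$, and let $\wst$ be the highest offer made by a sibling of $t$. The edge raises the value reaching $s$ by $(x_{ts}w_t-\wst)^+$, and $s$ retains a fraction $1-x_{ss'}$ of this increase. Egalitarian bargaining equates that gain with the amount $t$ retains:
\begin{equation}\label{eq:edge}
(1-x_{ts})\,w_t\ =\ (1-x_{ss'})\,(x_{ts}w_t-\wst)^+ .
\end{equation}
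A {\em fixed point} for $T$ is a vector of shares satisfying (\ref{eq:edge}) on every edge of $T$.

\section{Reduction to Path Bargaining}
\label{sec:reduction}

Let $m_t$ be the largest leaf value in the subtree rooted at $t$. Call a child $t$ {\em dominant} if $m_t>m_q$ for every sibling $q$ of $t$. Start at the root and descend through dominant children for as long as possible. Call the resulting path $P^*$, and label its nodes $n,n-1,\ldots,0$, where $n\ge 0$ is the root. Node $0$ is the least common ancestor of the buyers of value $v^*$. Either it is a leaf, or it has at least two children $t$ with $m_t=v^*$.

Set $d_0=v^*$. For $i\ge1$, the {\em disagreement value} $d_i$ is the maximum of $m_t$ over the children $t\ne i-1$ of $i$. Thus $0\le d_i<d_0$. Write $x_i$ for the share on the edge $(i-1,i)$, and put $x_{n+1}=0$. The {\em path bargaining problem} asks for $\vec x\in[0,1]^n$ such that, with $w_i=d_0x_1\cdots x_i$,
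\begin{equation}\label{eq:path}
(1-x_i)\,w_{i-1}\ =\ (1-x_{i+1})\,(w_i-d_i),\qquad i=1,\ldots,n.
\end{equation}
The following theorem is proved in Appendix~\ref{app:reduction}.

\begin{theorem}\label{thm:reduction}
(a) Every fixed point for $T$ has share $1$ on all edges off $P^*$, and its shares on $P^*$ solve (\ref{eq:path}).

(b) Conversely, take a solution of (\ref{eq:path}) with $w_i>d_i$ for all $i\ge1$, and put share $1$ on all edges off $P^*$. The result is a fixed point for $T$, in which the value reaching node $i$ is $w_i$ and every winning path contains $P^*$.
\end{theorem}

\section{Existence and Uniqueness of Fixed Point}
\label{sec:fixedpoint}

We now solve the path problem, for any $d_0>0$ and $d_1,\ldots,d_n\in[0,d_0)$. This section contains the whole argument.

The left side of (\ref{eq:path}) equals $w_{i-1}-w_i$ and the right side is at most $w_i$. So any solution has $w_i\ge w_{i-1}/2$, and all $w_i$ are positive. Let $u_i=(1-x_{i+1})w_i\ge0$ be the payoff of node $i$. Then $u_n=w_n$ and $w_{i-1}=w_i+u_{i-1}$, and (\ref{eq:path}) reads
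\begin{equation}\label{eq:payoff}
u_{i-1}\ =\ u_i\left(1-\frac{d_i}{w_i}\right).
\end{equation}
This suggests guessing the seller's payoff $z>0$ and computing, for $i=n,\ldots,1$,
\begin{equation}\label{eq:rec}
U_n=W_n=z,\qquad U_{i-1}=U_i\left(1-\frac{d_i}{W_i}\right)^{+},\qquad W_{i-1}=W_i+U_{i-1}.
\end{equation}
The recursion is defined for every $z>0$, and it satisfies
\begin{equation}\label{eq:order}
0\le U_0\le\cdots\le U_n=z,\qquad W_i=U_i+\cdots+U_n .
\end{equation}

\begin{lemma}\label{lem:increasing}
As functions of $z$, the $U_i$ are nondecreasing and the $W_i$ are strictly increasing. There is exactly one $z^*>0$ with $W_0(z^*)=d_0$.
\end{lemma}
\begin{proof}
Each step of (\ref{eq:rec}) is continuous and nondecreasing in $U_i\ge0$ and $W_i>0$. So all $U_i$ are continuous and nondecreasing in $z$, and $W_i$, which includes the summand $U_n=z$, is continuous and strictly increasing. Since $z\le W_0(z)\le(n+1)z$, the intermediate value theorem gives $z^*\in[d_0/(n+1),\,d_0]$.
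\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
The equations (\ref{eq:path}) have at most one solution.
\end{theorem}
\begin{proof}
Take the positive part of both sides of (\ref{eq:payoff}). As payoffs are nonnegative, this shows that the $u_i$ and $w_i$ of any solution obey (\ref{eq:rec}) with $z=u_n$. Since $w_0=d_0$, we have $z=z^*$. Hence $x_i=W_i(z^*)/W_{i-1}(z^*)$.
\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
The equations (\ref{eq:path}) have a solution. It satisfies $w_i>d_i$ for all $i\ge1$, and $u_i>0$ for all $i\ge0$.
\end{theorem}
\begin{proof}
Run (\ref{eq:rec}) from $z^*$. If $W_i\le d_i$ for some $i\ge1$, then $U_{i-1}=\cdots=U_0=0$, which gives the contradiction $d_0=W_0=W_i\le d_i$. So every factor $1-d_i/W_i$ is positive, and hence so is every $U_i$. The shares $x_i=W_i/W_{i-1}\in(0,1)$ give $w_i=W_i$ and $u_i=U_i$. They therefore satisfy (\ref{eq:payoff}), which is (\ref{eq:path}).
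\end{proof}

\begin{corollary}\label{cor:tree}
Every tree instance has exactly one fixed point. However ties are broken, the winning buyer has value $v^*$, node $i$ of $P^*$ has payoff $U_i(z^*)>0$, and all other nodes have payoff $0$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:reduction}, \ref{thm:unique} and~\ref{thm:exist}. Every winning path contains $P^*$, and all shares below node $0$ equal $1$. So the nodes below $0$ keep nothing, and the winning buyer has value $w_0=v^*$.
\end{proof}

For example, let $(d_0,d_1,d_2)=(7,3,2)$. The guess $z=4$ gives $U_1=4(1-\frac24)=2$ and $U_0=2(1-\frac36)=1$. These payoffs add up to $7$, so the fixed point is $x_1=\frac67$, $x_2=\frac46$.

\section{Properties of the Fixed Point}
\label{sec:prop}

\subsection{Core Property}

For a set $S$ of nodes, let $V(S)$ be the largest value of a buyer whose entire path to the root lies in $S$. The {\em core} of the cooperative game $(T,V)$ consists of the nonnegative payoff vectors with total $V(T)=v^*$ that pay every set $S$ at least $V(S)$. The inequalities $w_i\ge d_i$ give the following (see Appendix~\ref{app:core}).

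\begin{theorem}\label{thm:core}
The payoffs at the fixed point lie in the core of $(T,V)$.
\end{theorem}

\subsection{Monotonicity}

Suppose a disagreement value $d_i$ rises. For a fixed guess $z$, this affects only the payoffs below node $i$, and it lowers their sum. The guess must rise to restore the total, and node $i$ benefits. Appendix~\ref{app:mono} gives the details, and also treats an increase in the highest value of the tree.

\begin{theorem}\label{thm:mono}
(a) In the path problem, increase one value $d_i$, keeping it below $d_0$ if $i\ge1$. Then the payoff of node $i$ strictly increases.

(b) In the tree problem, let $s$ be on a winning path, and increase the value of one leaf in the subtree rooted at $s$ to more than $v^*$. Then the payoff of $s$ strictly increases.
\end{theorem}

\subsection{Computability}

The path instance is built from $T$ with a linear number of comparisons, and there is nothing more to compute if $n=0$. Scaling all values does not change the fixed point, so we normalize $d_0=1$. Following~\cite{GKLM13}, an {\em $\epsilon$-fixed point} is a vector of shares that satisfies each equation (\ref{eq:path}) up to an additive error of $\epsilon$. Binary search for $z^*$ gives the following (see Appendix~\ref{app:compute}).

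\begin{theorem}\label{thm:compute}
For $n\ge1$ and $0<\epsilon\le\frac12$, an $\epsilon$-fixed point can be computed with $O(n\log(n/\epsilon))$ arithmetic operations, storing intermediate values to $O(\log(n/\epsilon))$ bits. Each computed share is also within $\epsilon$ of its value at the exact fixed point.
\end{theorem}

\section{Further Directions}

We have shown that the fixed point of the tree bargaining game is governed by one increasing function of the seller's payoff. Ghosh et al.\ also report experiments in which asynchronous renegotiation converges to the fixed point, and they ask for a proof. We do not address that question, since (\ref{eq:rec}) is a centralized computation. It would be interesting to know whether payoff variables help there too, or in the extension to directed acyclic networks that they propose.

\appendix

\section{Reduction to Path Instance}
\label{app:reduction}

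\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
(a) Consider a fixed point. The right side of (\ref{eq:edge}) is at most $x_{ts}w_t$, so each node $t$ offers at least $w_t/2$. Leaf values are positive, so all $w_t$ are positive. Say that $t$ {\em outbids} if $x_{ts}w_t>\wst$. Comparing the signs of the two sides of (\ref{eq:edge}) gives
\begin{equation}\label{eq:sign}
x_{ts}<1\quad\Longleftrightarrow\quad x_{ss'}<1\ \text{ and $t$ outbids}.
\end{equation}
A node $t$ never offers more than $m_t$. If it does not outbid, then by (\ref{eq:sign}) its own edge and all edges below it have share $1$, so it offers exactly $m_t$.

It follows that $t$ outbids if and only if $t$ is dominant. Indeed, if $t$ outbids, then no sibling $q$ does, and so $m_t\ge x_{ts}w_t>x_{qs}w_q=m_q$. If $t$ does not outbid, then $0<m_t\le\wst$, and so some sibling $q$ has $m_q\ge m_t$.

Now read (\ref{eq:sign}) downward from $x_{rr'}=0$. The edges with share less than $1$ are exactly those of $P^*$. Hence the value reaching node $0$ is $d_0$. At node $i\ge1$, the best offer from off the path is $d_i$, and node $i-1$ outbids, so $w_i=x_iw_{i-1}>d_i$. Thus (\ref{eq:edge}) on the edge $(i-1,i)$ is (\ref{eq:path}).

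(b) Every node $t$ off $P^*$ offers $m_t$, and the value reaching node $0$ is $d_0$. By induction on $i\ge1$, node $i-1$ offers $w_i$, which exceeds the best competing offer $d_i$. So the value reaching $i$ is $w_i$, every winning path contains $P^*$, and (\ref{eq:edge}) on $(i-1,i)$ is (\ref{eq:path}).

On any other edge $(t,s)$, the left side of (\ref{eq:edge}) is zero. So is the right side. If $s$ is off $P^*$, then $x_{ss'}=1$. If $s=i\ge1$, then $t$ offers less than $i-1$ does. If $s=0$, then some sibling of $t$ offers $v^*$.
\end{proof}

\section{Proof of Core Property}
\label{app:core}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The payoffs are nonnegative and add up to $w_0=v^*$. Suppose $S$ contains the path from a leaf $l$ to the root, and let $i$ be the first node of $P^*$ on that path. Then $S$ contains $i,\ldots,n$, so it receives at least $u_i+\cdots+u_n=w_i\ge d_i\ge v_l$.
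\end{proof}

\section{Proof of Strict Monotonicity}
\label{app:mono}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The functions $U_i$ and $W_i$ depend only on the disagreement values strictly above node $i$. Moreover,
\[
U_i(z)\ =\ z\prod_{j>i}\left(1-\frac{d_j}{W_j(z)}\right)^{+},
\]
where the product is nondecreasing in $z$ and positive at $z^*$. So $U_i(z)>U_i(z^*)$ for all $z>z^*$. When the disagreement values above a node are unchanged, it therefore suffices to show that $z^*$ increases.

(a) If $d_0$ increases, the function $W_0$ is unchanged, so $z^*$ increases. If $d_i$ increases for some $i\ge1$, run the new recursion from the old $z^*$. The values $U_i,\ldots,U_n$ are as before. The value $U_{i-1}$ strictly decreases, because $U_i>0$ and $W_i$ exceeds the old $d_i$. The remaining steps are monotone, so no later $U_j$ increases. The sum $W_0$ is now less than $d_0$, so the new $z^*$ is larger.

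(b) The raised leaf $l$ becomes the only highest buyer. So the new reduced path runs from $l$ to the root, and $s$ has a positive payoff. If $s$ was off the old path $P^*$, its old payoff was $0$ and we are done.

Otherwise, let $a$ be the first node of the old $P^*$ on the way from $l$ to the root, so that $s$ is $a$ or lies above it. The disagreement values strictly above $a$ are unchanged, and hence so is the increasing function $W_a$. It remains to show that the value reaching $a$ increases. It was at most $v^*$, and we claim that it now exceeds $v^*$. This is clear if $a=l$. If $a\ne l$, then $a$ has a child $t$ off the new path with $m_t=v^*$. The new disagreement value of $a$ is then $v^*$, and Theorem~\ref{thm:exist} gives the claim.
\end{proof}

\section{Computability of Fixed Point}
\label{app:compute}

We first show that the recursion does not amplify an error in the guess.

\begin{lemma}\label{lem:stable}
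If $0<z\le z'$, then $0\le U_i(z')-U_i(z)\le z'-z$ for all $i$.
\end{lemma}
\begin{proof}
Use primes for values computed from $z'$. The lower bound is part of Lemma~\ref{lem:increasing}. For the upper bound, suppose that $0\le U_j'-U_j\le\Delta$ for all $j\ge i$. We show that $U_{i-1}'-U_{i-1}\le\Delta$, and the lemma follows by induction.

Let $g=(1-d_i/W_i)^+$ and $g'=(1-d_i/W_i')^+$. Then
\[
(1-g)W_i=\min(d_i,W_i)\le\min(d_i,W_i')=(1-g')W_i',
\]
which rearranges to $(g'-g)W_i\le(1-g')(W_i'-W_i)$. With $k=n-i+1$, (\ref{eq:order}) gives $U_i/W_i\le1/k$ and $W_i'-W_i\le k\Delta$. Hence $(g'-g)U_i\le(1-g')\Delta$, and
\begin{equation}\label{eq:step}
g'U_i'-gU_i\ =\ g'(U_i'-U_i)+(g'-g)U_i\ \le\ g'\Delta+(1-g')\Delta\ =\ \Delta .
\end{equation}
The left side is $U_{i-1}'-U_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Let $\delta$ be the largest power of $2$ not exceeding $\epsilon/(4(n+1)^5)$. Start with $[\ell,h]=[0,1]$. While $h-\ell>\delta$, run (\ref{eq:rec}) from the midpoint $z$, and set $h=z$ if $W_0\ge1$ and $\ell=z$ otherwise. Finally, run (\ref{eq:rec}) from $h$ and output $x_i=W_i/W_{i-1}\in[0,1]$. This takes $O(n\log(n/\epsilon))$ operations.

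Let $x_i^*$ and $w_i^*$ denote the values at the exact fixed point. We claim that the final run satisfies
\begin{equation}\label{eq:close}
h\ge z^*\qquad\text{and}\qquad |W_i-w_i^*|\le(n+1)^3\delta\quad\text{for all } i.
\end{equation}
In exact arithmetic, $z^*\le h\le z^*+\delta$, and the claim is immediate from Lemma~\ref{lem:stable}.

To keep the numbers short, round each $U_{i-1}$ down to a multiple of $\delta$ as it is computed. A rounded run still satisfies (\ref{eq:order}) and never exceeds the exact run from the same $z$. So (\ref{eq:step}) applies to this pair of runs, and each step adds at most $\delta$ to the largest error in the $U_j$. Each $W_i$ is therefore underestimated by at most $n^2\delta$. Since $W_0(z)-z$ is nondecreasing, the search maintains $h\ge z^*$ and $\ell\le z^*+n^2\delta$. It ends with $h\le z^*+(n^2+1)\delta$, and Lemma~\ref{lem:stable} again gives (\ref{eq:close}).

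In the final run $W_{i-1}\ge h\ge z^*\ge 1/(n+1)$, so (\ref{eq:close}) yields
\[
|x_i-x_i^*|\ =\ \frac{\left|(W_i-w_i^*)-x_i^*(W_{i-1}-w_{i-1}^*)\right|}{W_{i-1}}\ \le\ 2(n+1)^4\delta\ \le\ \frac{\epsilon}{2n}.
\]
On $[0,1]^n$, changing one share by $\eta$ changes each side of (\ref{eq:path}) by at most $|\eta|$. Since $\vec x^{\,*}$ satisfies (\ref{eq:path}) exactly, the output satisfies it up to an error of $2n\cdot\epsilon/(2n)=\epsilon$.
\end{proof}

\end{document}
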